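# A short proof of the Bogomolov property for modular Galois representations with $a_p=0$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a newform of weight at least 2 with $a_p(f)=0$ for a prime $p$ not dividing the level. We give a short proof that the field cut out by the adelic Galois representation of $f$ has the Bogomolov property. Amoroso–Terracini and Piras proved this under a large image hypothesis and restrictions on $p$. We replace their normal closure lemma by an elementary count of elements of order $p$. This removes the extra hypotheses and gives an explicit bound.

## 1. Introduction

Let $h$ be the absolute logarithmic Weil height. A field $L\subset\overline{\mathbb Q}$ has *property (B)* if $h$ is bounded below by a positive constant on the elements of $L^\times$ that are not roots of unity.

Let $f\in S_k(\Gamma_0(N),\chi)$ be a newform of weight $k\ge2$ and arbitrary nebentypus, with Hecke eigenvalues $a_n$. Let $E$ be its coefficient field, $\mathcal O$ the ring of integers of $E$, and $d=[E:\mathbb Q]$. For each finite place $\lambda$ of $E$, let $\rho_\lambda:G_{\mathbb Q}\to \mathrm{GL}_2(\mathcal O_\lambda)$ be the associated representation. Let $\mathbb Q(\widehat\rho_f)$ be the fixed field of the kernel of $\widehat\rho_f=\prod_\lambda\rho_\lambda$.

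**Theorem.** *Suppose that $a_p=0$ for some prime $p\nmid N$. Then $L=\mathbb Q^{\rm ab}\cdot\mathbb Q(\widehat\rho_f)$ has property (B). More precisely,*
$$h(\alpha)\ge p^{-16d-17}$$
*for every $\alpha\in L^\times$ that is not a root of unity.*

Property (B) is proved in §§2–4. Section 5 is needed only for the stated constant.

### Previous results

Amoroso and Dvornicich [AD] proved (B) for $\mathbb Q^{\rm ab}$. Habegger [Ha] proved it for the field generated by the torsion points of an elliptic curve over $\mathbb Q$, and Frey [Fr] made his result explicit. Amoroso and Terracini [AT] extended Habegger's method to modular forms with trivial nebentypus.

The main theorem of Piras [Pi] treats nontrivial nebentypus. It gives (B) for $\mathbb Q(\widehat\rho_f)$ when $p\nmid N$, $a_p=0$, and two further conditions hold.

* **(P2)** The image of $G_{\mathbb K}$ modulo $p$ contains $\mathrm{SL}_2(\mathcal O_{\mathbb F}/p\mathcal O_{\mathbb F})$. Here the abelian number field $\mathbb K$ and the subfield $\mathbb F\subset E$ are determined by the inner twists of $f$.
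* **(P3)** $p\ge5$, $p\nmid k-1$ and $\frac{p+1}2\nmid k-1$.

The Theorem contains this result, including its extension in [Pi] to $\mathbb K(\widehat\rho_f)$.

The proofs in [AT] and [Pi] descend through the fields cut out modulo $p^n$. They need a *normal closure lemma*, which says that the conjugates of a local ramification group generate an entire congruence layer of the global Galois group. This is where (P2) is used. The criteria of Conti–Terracini and Conti–Piras–Terracini, which rest on Sen's theorem, retain a normal closure hypothesis. See [CPT, §§1, 3] and the survey [Te, §4].

### What is new

We do not descend through a tower. We work in the Galois closure of the number whose height is to be bounded, and take an inertia element of order $p$ there. All we need to know is that this element has boundedly many conjugates. This follows from Lemma 1, a short count valid for *every* closed group of $p$-adic matrices congruent to $1$ modulo $p^2$.

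The global image therefore never has to be determined. The proof uses no inner twists, large image theorems, normal closure lemma, higher ramification groups or Sen's theorem. It also needs no separate proof of (B) away from $p$, and no theorem on composita. To my knowledge, the removal of (P2) and (P3) and the stated bound are new. The hypothesis $a_p=0$ remains.

The other ideas are known, and we prove what we need of them. The use of a Frobenius congruence or an inertia congruence, according to the ramification, comes from [AD]. Its Lubin–Tate form, the use of centralizers, and the twist by a central element come from [Ha] and [AT]. Strengthening a congruence by taking $p$-th powers is the "acceleration" of [ADZ].

## 2. Setup

Fix an embedding $\overline{\mathbb Q}\subset\overline{\mathbb Q}_p$, with $|p|_p=1/p$. Call $x\in\overline{\mathbb Q}_p$ *integral* if $|x|_p\le1$, and write $x\equiv y \pmod{p^j}$ if $|x-y|_p\le p^{-j}$. Let $\mu_{p^\infty}$ be the group of roots of unity of $p$-power order.

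Let $F$ be the unramified quadratic extension of $\mathbb Q_p$. Put $q=p^2$ and $U^n=1+p^n\mathcal O_F$. Recall that $(U^n)^p=U^{n+1}$ for $n\geq2$.

We quote two standard local results, both of which are also used in [AT] and [Pi].

**(I) Local class field theory** ([LT], [Se]). Choose $\pi_0=0$, $\pi_1\ne0$, $\pi_2,\dots$ with $\pi_n^q+p\pi_n=\pi_{n-1}$, and put $F_n=F^{\rm ur}(\pi_n)$. Then $F^{\rm ab}=\bigcup_nF_n$, and the valuation ring of $F_n$ is $\mathcal O_{F_0}[\pi_n]$. The reciprocity map $\theta:F^\times\to\mathrm{Gal}(F^{\rm ab}/F)$ is continuous and satisfies:

* $\theta(U^n)=\mathrm{Gal}(F^{\rm ab}/F_n)$ for $n\ge1$;
* $\theta(p)(z)\equiv z^q\pmod p$ for integral $z\in F_0$;
* $\theta(u)^{-1}(\zeta)=\zeta^{N_{F/\mathbb Q_p}(u)}$ for $u\in\mathcal O_F^\times$ and $\zeta\in\mu_{p^\infty}$;
* $s\,\theta(x)s^{-1}=\theta(sx)$ for $s\in G_{\mathbb Q_p}$ and $x\in F^\times$.

**(II) The representation at $p$** (Scholl [Sc], Saito [Sa], Breuil [Br, §3.1]; see also [CS, Theorem 2.1.1]). If $p\nmid N$, $a_p=0$ and $\lambda\mid p$, then over $\overline{E}_\lambda$ the representation $V=\rho_\lambda|_{G_{\mathbb Q_p}}$ is induced from a character of $G_F$.

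*Remark.* Statement (II) needs no restriction on $p$ or on $k\ge2$, for the following reason. By [Sc] and [Sa], $V$ is crystalline, and $D=D_{\rm cris}(V^*)$ has $\varphi^2=-\chi(p)p^{k-1}$ and filtration jumps $0$ and $k-1$. By weak admissibility the line $\Lambda=\mathrm{Fil}^{k-1}D$ is not $\varphi$-stable. The map $(1,-1)$ on $D=\Lambda\oplus\varphi\Lambda$ preserves the filtration and anticommutes with $\varphi$. So $V$ is isomorphic to its twist by the unramified quadratic character. The two eigenlines of such an isomorphism are preserved by $G_F$ and swapped by the other elements of $G_{\mathbb Q_p}$.

Now put $G=\mathrm{Gal}(L/\mathbb Q)$. For each prime $\ell$, let $\tilde\rho_\ell$ be the product of the $\rho_\lambda$ with $\lambda\mid\ell$ and the $\ell$-adic cyclotomic character. Then $\prod_\ell\tilde\rho_\ell$ is injective on $G$. The map $\tilde\rho_p$ takes values in $R^\times$, where
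$$R=M_2(\mathcal O\otimes\mathbb Z_p)\times\mathbb Z_p$$
is free of rank $r=4d+1$ over $\mathbb Z_p$. Define
$$P=\{g\in G:\ \tilde\rho_p(g)\in1+p^2R,\ \ \tilde\rho_\ell(g)=1\text{ for all }\ell\ne p\}.$$
This is a closed normal subgroup of $G$, and $\tilde\rho_p$ identifies it with a closed subgroup of $1+p^2R$.

We need two facts about $G$.

**(G1)** *We have $L\subset F^{\rm ab}$, so $\theta$ induces a homomorphism $F^\times\to G$. The image of $\mathbb Q_p^\times$ is central in $G$.*

*Proof.* If $\lambda\nmid p$, then $\rho_\lambda$ is unramified at $p$, and Frobenius has characteristic polynomial $X^2+\chi(p)p^{k-1}$. Its square is scalar, so $G_F$ acts by scalars.

If $\lambda\mid p$, then by (II) the group $G_F$ acts by a sum of two characters $\psi$ and $\psi(s\cdot s^{-1})$, where $s\in G_{\mathbb Q_p}\smallsetminus G_F$. By (I), they agree on $\theta(x)$ for $x\in\mathbb Q_p^\times$.

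Thus $G_F$ acts on $L$ through an abelian group, and $\theta(\mathbb Q_p^\times)$ acts by scalars in every $\rho_\lambda$. ∎

**(G2)** *With $c=2r+2$, we have $\theta(U^c)\subset P$.*

*Proof.* The group $\theta(U^2)$ lies in the inertia group at $p$, so $\tilde\rho_\ell$ kills it for $\ell\neq p$. The image of $U^2$ in $(R/p^2R)^\times$ is a $p$-group of order at most $p^{2r}$. Hence $(U^2)^{p^{2r}}=U^c$ has trivial image there. ∎

## 3. Three lemmas

The first lemma replaces the normal closure lemma. Related counts are known for powerful $p$-groups (Héthelyi–Lévai; see [FA]), but we do not need that theory.

**Lemma 1.** *Let $R$ be a $\mathbb Z_p$-algebra that is free of rank $r$, let $P$ be a closed subgroup of $1+p^2R$, and let $K$ be an open normal subgroup of $P$. Then $x^p=1$ has at most $p^r$ solutions in $P/K$.*

*Proof.* If $x,y\in P$ and $x-y\in p^jR$, then
$$x^p-y^p=\sum_{i=0}^{p-1}x^i(x-y)y^{p-1-i}\equiv p(x-y)\pmod{p^{j+2}R}.$$
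Taking $j$ maximal shows that elements of $P$ which are distinct modulo $p^m$ have $p$-th powers which are distinct modulo $p^{m+1}$.

Choose $m$ with $P\cap(1+p^mR)\subset K$. For $X\subset R$, write $X_m$ for its image in $R/p^mR$. Let $S=\{x\in P:x^p\in K\}$. By the previous paragraph,
$$|S_m|\le|K_{m+1}|\le p^r|K_m|.$$
If there are $\nu$ solutions in $P/K$, then $S$ is a union of $\nu$ cosets of $K$. These remain disjoint modulo $p^m$, by the choice of $m$. So $|S_m|=\nu|K_m|$, and $\nu\le p^r$. ∎

**Lemma 2.** *Let $n\ge2$, and let $x\in F_n$ be integral. Then:*

*(a) $\sigma(x)^q\equiv x^q\pmod p$ for every $\sigma\in\theta(U^{n-1})$;*

*(b) $\sigma(x)^{q^n}\equiv x^{q^{n+1}}\pmod p$ for $\sigma=\theta(p)$.*

*Proof.* Write $x=\sum x_i\pi_n^i$ with $x_i\in\mathcal O_{F_0}$. Then
$$x^q\equiv\sum x_i^q\pi_{n-1}^i\pmod p.$$
The right side is an integral element of $F_{n-1}$, which gives (a). Iterating, we get $x^{q^n}\equiv z\pmod p$ for some integral $z\in F_0$. Since $\theta(p)(z)\equiv z^q \pmod p$, this gives (b). ∎

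**Lemma 3.** *Let $M\subset\overline{\mathbb Q}$ be a finite Galois extension of $\mathbb Q$ with group $H$. Let $a,b,C$ be positive integers. Suppose that $\sigma\in H$ has at most $C$ conjugates in $H$, and that*
$$\sigma(x)^a\equiv x^b\pmod p\quad\text{for all integral }x\in M.$$
*If $\beta\in M^\times$ and $\sigma(\beta)^a/\beta^b\notin\mu_{p^\infty}$, then $(a+b)\,h(\beta)\ge p^{-2C}$.*

*Proof.* Put $A=ap^{2C-1}$ and $B=bp^{2C-1}$. For $j\geq1$, taking $p$-th powers turns a congruence modulo $p^j$ between integral elements into one modulo $p^{j+1}$. So $\sigma(x)^A\equiv x^B\pmod{p^{2C}}$ for integral $x\in M$. Applying this to $x$ or to $1/x$ gives
$$|\sigma(x)^A-x^B|_p\le p^{-2C}\max(1,|\sigma x|_p)^A\max(1,|x|_p)^B\qquad\text{for all }x\in M.\tag{1}$$

By hypothesis, $\gamma=\sigma(\beta)^A-\beta^B$ is nonzero. For each place $v\ne p$ of $\mathbb Q$, fix an extension of $|\cdot|_v$ to $M$. For all $g\in H$ and all $v$,
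$$\log|g\gamma|_v\le A\log^+|g\sigma\beta|_v+B\log^+|g\beta|_v+\begin{cases}\log2&\text{if }v=\infty,\\-2C\log p&\text{if }v=p\text{ and }g\sigma=\sigma g,\\0&\text{otherwise.}\end{cases}$$
The middle case is (1) with $x=g\beta$. The other two are the triangle and ultrametric inequalities.

Sum over $v$ and average over $g$. The left side gives $0$, by the product formula. At least a fraction $1/C$ of the elements $g$ commute with $\sigma$. Hence
$$0\le(A+B)h(\beta)+\log2-2\log p.$$
Since $2\log p-\log 2\ge\log2>1/p$, the lemma follows. ∎

## 4. Proof of property (B)

We shall use the following remark twice.

$(*)$ *Let $x\in L^\times$ and $g\in G$, and let $a\ne b$ be positive integers. If $g(x)^a/x^b$ is a root of unity, then so is $x$.*

Indeed, $a\,h(x)=b\,h(x)$ forces $h(x)=0$.

Let $\alpha\in L^\times$ not be a root of unity.

**Step 1: twisting by a central element.** Put $\tau=\theta(1+p)^{-1}$ and $t=(1+p)^2$. By (G1), $\tau$ is central in $G$. By (I), it acts on $\mu_{p^\infty}$ as $\zeta\mapsto\zeta^t$. Set
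$$\beta=\tau(\alpha)/\alpha^t.$$
By $(*)$, $\beta$ is not a root of unity. Moreover,
$$h(\beta)\le(t+1)h(\alpha)\le p^4h(\alpha).\tag{2}$$

*Claim. If a quotient of two conjugates of $\beta$ is a root of unity, then its order is prime to $p$.*

Since $\tau$ is central, such a quotient equals $\tau(\eta)/\eta^t$, where $\eta$ is a quotient of two conjugates of $\alpha$. By $(*)$, $\eta$ is a root of unity. The map $\eta\mapsto\tau(\eta)/\eta^t$ kills the $p$-primary part of $\eta$, which proves the claim.

**Step 2: bounding $h(\beta)$.** Let $M\subset L$ be the field generated by the conjugates of $\beta$, and let $H=\mathrm{Gal}(M/\mathbb Q)$. By (G1), there is a least integer $n\ge c$ with $M\subset F_n$.

*Case 1: $n=c$.* The element $\sigma=\theta(p)|_M$ is central in $H$, by (G1). By Lemma 2(b) and $(*)$, Lemma 3 applies with $a=q^c$, $b=q^{c+1}$ and $C=1$. It gives
$$h(\beta)\ge\frac{p^{-2}}{2q^{c+1}}\ge p^{-4r-9}.\tag{3}$$

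*Case 2: $n>c$.* Some conjugate $\beta'$ of $\beta$ lies outside $F_{n-1}$. So there is $u\in U^{n-1}$ such that $\sigma=\theta(u)|_M$ moves $\beta'$. Since $u^p\in U^n$, we have $\sigma^p=1$.

By (G2), $\sigma$ lies in the image $\overline P$ of $P$ in $H$. This image is normal in $H$. So all conjugates of $\sigma$ in $H$ are solutions of $x^p=1$ in $\overline P$. By Lemma 1, there are at most $p^r$ of them.

By the Claim, $\sigma(\beta')/\beta'\notin\mu_{p^\infty}$, and so its $q$-th power is not in $\mu_{p^\infty}$ either. By Lemma 2(a), Lemma 3 applies to $\beta'$ with $a=b=q$ and $C=p^r$. It gives
$$h(\beta)=h(\beta')\ge\frac{p^{-2p^r}}{2q}.\tag{4}$$

Together, (2), (3) and (4) bound $h(\alpha)$ below by a positive constant depending only on $p$ and $d$. Thus $L$ has property (B). ∎

## 5. The explicit constant

To obtain the stated constant we improve (4), by using a Vandermonde determinant in place of the number $\gamma$ of Lemma 3. This is a classical device in height estimates. Keep the notation of Case 2, with $C=p^r\ge32$.

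First, $\xi=\sigma(\beta')/\beta'$ is not a root of unity. Otherwise its order would be prime to $p$, by the Claim, so it would lie in $F_0$ and be fixed by $\sigma$. Then $\beta'=\sigma^p(\beta')=\xi^p\beta'$ would force $\xi=1$, contrary to the choice of $\sigma$.

Put $X=\sigma(\beta')^q$, $Y=(\beta')^q$, $m=C^2$ and $T=m(m+1)/2$. The numbers $z_i=X^iY^{m-i}$, for $0\le i\le m$, are distinct. Hence
$$\Delta=\det\big(z_i^{\,j}\big)_{0\le i,j\le m}=\prod_{i<j}(z_j-z_i)\ne0.$$

For $g\in H$ and a place $v$ of $\mathbb Q$, put $W=\max(1,|gX|_v)\max(1,|gY|_v)$. Then
$$|g\Delta|_v\le W^{mT}\cdot\begin{cases}(m+1)^{(m+1)/2}&\text{if }v=\infty,\\ p^{-T}&\text{if }v=p\text{ and }g\sigma=\sigma g,\\1&\text{otherwise.}\end{cases}$$
The first case is Hadamard's inequality, and the last is the ultrametric inequality. In the middle case, Lemma 2(a) applied to $g\beta'$ or its inverse gives $|gX-gY|_p\le W/p$. Each of the $T$ factors $z_j-z_i$ is $X-Y$ times a form of degree $m-1$ in $X,Y$ with integer coefficients, and the bound follows.

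Take logarithms, sum over $v$, average over $g$ and divide by $T$. Since $h(X)+h(Y)=2q\,h(\beta)$, the product formula gives
$$2qm\,h(\beta)\ \ge\ \frac{\log p}{C}-\frac{\log(m+1)}{m}\ \ge\ \frac1{4C}.$$
The last inequality holds because $\log(C^2+1)\le C/4$ for $C\ge32$.

Thus $h(\beta)\ge1/(8qC^3)\ge p^{-3r-5}$ in Case 2. So $h(\beta)\ge p^{-4r-9}$ in both cases, and (2) gives
$$h(\alpha)\ge p^{-4r-13}=p^{-16d-17}.$$
This completes the proof of the Theorem. ∎
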